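\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Fact}{Fact}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Gap}{\textnormal{\textsc{LocalGapDist}}}

\begin{document}
\title{Optimal hardness of approximating minimum distances\\ of geometrically local quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance of a quantum code is known to be hard to approximate, but the strongest known reductions output codes with dense checks. We consider codes whose $N$ qubits sit on a $D$-dimensional lattice and whose checks have constant diameter. Our main result is that for every $D\ge3$ and $\epsilon>0$ it is $\NP$-hard to approximate the distance of such a CSS code within a factor $N^{1-2/D-\epsilon}$, or within an additive error $N^{1-1/D-\epsilon}$. The reduction is deterministic. It starts from the recent theorem of Hair and Sahai on classical codes and uses a new geometric embedding of concatenated codes.

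Both exponents are optimal. We give a polynomial-time $O(N^{1-2/D})$-approximation for all local stabilizer codes, and an exact algorithm when $D=2$. For local subsystem codes we show that the optimal factor is $N^{1-1/D}$, up to $N^{\epsilon}$, in every dimension $D\ge2$. These results answer a question of Bravyi and Terhal on the complexity of computing the distance of a local code.
\end{abstract}

\section{Introduction}

A fault-tolerant quantum computer must measure the checks of its error-correcting code over and over. Hardware therefore favors codes in which each check involves a few neighboring qubits. Whoever designs such a code would also like to know its distance.

For unrestricted codes this problem is intractable. Kapshikar and Kundu \cite{KK} proved its $\NP$-hardness. Grigorescu, Jha and Samperton \cite{GJS} gave a direct reduction to CSS codes, which rules out every constant factor and an additive error of order $\sqrt N$, and they asked whether the square root is a barrier. Ostrovsky \cite{Ost} and Kapshikar \cite{Kap} then reached a linear additive error. Moreover, Hair and Sahai \cite{HS} proved that the classical minimum distance is hard within $n^{1-\epsilon}$, and Ostrovsky's reduction carries this factor over to CSS codes.

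Both \cite{Ost} and \cite{Kap} point out that their results do not cover codes with sparse checks, let alone geometrically local ones. The local problem goes back to Bravyi and Terhal \cite[Section IV]{BT}, who asked whether the distance of a stabilizer or subsystem code with local generators can be computed in polynomial time in dimension $D\ge2$. Here we answer that question, and determine the best possible approximation exponent in every dimension.

\subsection{The Setup}

A \emph{local} code has a qubit at each point of a $D$-dimensional grid of side $L$, so $N=L^D$, and each of its generators fits in a cube of constant side. Its distance satisfies $d=O(L^{D-1})$ \cite{BT}.

\begin{Theorem}[Informal]
For local CSS codes in dimension $D\ge3$, it is $\NP$-hard to tell $d\le L^{1+\epsilon}$ from $d>L^{D-1-\epsilon}$. Hence the distance is hard to approximate within a factor $N^{1-2/D-\epsilon}$ or an additive error $N^{1-1/D-\epsilon}$.
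\end{Theorem}

In three dimensions the factor is $N^{1/3-\epsilon}$, and the additive error $N^{2/3-\epsilon}$ is already past the square root. The additive exponent is optimal by the bound on $d$. The next result shows that the multiplicative exponent is optimal too.

\begin{Theorem}[Informal]
The distance of a local stabilizer code can be approximated within a factor $O(N^{1-2/D})$ in polynomial time. For $D=2$ it can be computed exactly.
\end{Theorem}

In fact we classify the problem of telling $d\le L^\alpha$ from $d>L^\beta$ for all fixed $0<\alpha<\beta$ off the curve $\beta=(D-1)\min\{\alpha,1\}$. It is $\NP$-hard below this curve and in $\mathsf P$ above it. Subsystem codes behave differently.

\begin{Theorem}[Informal]
For local subsystem codes in dimension $D\ge2$, it is $\NP$-hard to tell $d\le L^{\epsilon}$ from $d>L^{D-1-\epsilon}$. Hence the trivial approximation factor $O(N^{1-1/D})$ has the optimal exponent.
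\end{Theorem}

The reduction has to keep both ends of the gap. A light classical codeword may grow by a factor of only about $L$, and without such a codeword the distance must be nearly the largest that the lattice allows. We first turn the classical code into quantum codes with one logical qubit, and concatenate each with itself. The resulting checks are heavy, but each qubit lies in few of them. We lay the qubits on the floor of the lattice and replace each heavy check by local checks in a box standing above it. A box expands well \emph{relative to its floor}, so this loses little distance. To keep the density of qubits constant, each check uses only a periodic system of walls in its box, and overlapping boxes use shifted systems.

\subsection{Related Work}

Replacing a heavy check by a graph is the coning operation of Hastings \cite{Has}. We use its gauging form, due to Williamson and Yoder \cite{WY}, with expansion measured relative to the attached qubits as in \cite{SJY}. Lemma \ref{lem:cone} is a version of their arguments. Bacon, Flammia, Harrow and Shi \cite{BFHS} sparsified concatenated codes to get local \emph{subsystem} codes of nearly optimal distance; see also \cite{Bra} for $D=2$.

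Local stabilizer codes of optimal or nearly optimal distance have been built by subdivision \cite{Por,LWH} and as layer codes \cite{WB,HLL,Yuan}. From layer codes we take the idea of attaching different checks to different lines of a surface code. These constructions achieve their best distance on sparse or random inputs, and the known hard instances are neither. The new ingredient here is Proposition \ref{prop:embed}, which handles heavy, nested checks and bounds the distance from both sides.

Minimum-weight \emph{decoding} of two-dimensional codes is $\NP$-hard \cite{WT,BK}. That is a different problem, and Theorem \ref{thm:alg} shows that its hardness does not pass to the distance.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the problems. Theorems \ref{thm:main}, \ref{thm:alg} and \ref{thm:sub} are proved in Sections \ref{sec:main}, \ref{sec:alg} and \ref{sec:sub}. Section \ref{sec:outlook} discusses what remains open. Standard facts are collected in the Appendix.
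\setcounter{Theorem}{0}

\section{Preliminaries}\label{sec:prelim}

Write $[s]=\{0,\dots,s-1\}$. A \emph{cube of side $s$} is a translate of a power of $[s]$. We identify subsets with vectors over $\FF_2$. In a graph, $\delta U$ is the set of edges leaving the vertex set $U$, and $\partial\gamma$ is the set of vertices of odd degree in the edge set $\gamma$. Implied constants may depend on fixed parameters such as $D$.

\subsection{Classical codes and their distance problem}

The distance $d(C)$ of a linear code $C\le\FF_2^n$ is the least weight of a nonzero codeword. The only hardness result that we assume is the binary case of the following theorem, which appears in a recent preprint.

\begin{Fact}[{\cite[Theorem 1.6]{HS}}]\label{fact:HS}
Fix $0<\eta<1$. Given a parity-check matrix of $C\le\FF_2^n$ and a positive integer $t$, it is $\NP$-hard under Karp reductions to distinguish $d(C)\le t$ from $d(C)>n^{1-\eta}t$.
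\end{Fact}

The instance is trivial if $C=0$ or $t>n^\eta$. So it is also $\NP$-hard to distinguish
\begin{equation}\label{eq:classical}
d(C)\le n^\eta\qquad\text{from}\qquad d(C)>n^{1-\eta}
\end{equation}
for nonzero $C$. We may assume that $n$ exceeds any given constant.

\subsection{Quantum codes and their distance problems}

We ignore the phases of Pauli operators, and all our quantum codes have at least one logical qubit. A \emph{logical operator} of a stabilizer code is a Pauli operator that commutes with the stabilizer group and lies outside it. The distance $d$ is the least weight of a logical operator. A subsystem code is given by a gauge group of Pauli operators. Its distance is the least weight of a \emph{dressed} logical operator, meaning one that commutes with the center of the gauge group and lies outside the gauge group.

A code is \emph{$r$-local} if its qubits are the points of $[L]^D$ and each of its given stabilizer (or gauge) generators is supported in a cube of side $r$. Fix $D$, $r$ and rationals $0<\alpha<\beta$.

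\begin{quote}
\underline{Local Minimum Distance Decision Problem with a Gap ($\Gap_{D,r}(\alpha,\beta)$)}

\textbf{Instance:} Generators of an $r$-local stabilizer code on $[L]^D$.

\textbf{Promise:} Either $d\le L^\alpha$ or $d>L^\beta$.

\textbf{Output:} YES in the first case and NO in the second.
\end{quote}

\subsection{CSS codes}

A CSS code $Q$ is given by two lists of sets of qubits, the $X$-checks and the $Z$-checks, such that checks of opposite types overlap evenly. Let $S_X,S_Z$ be their spans. The \emph{$X$-logicals} are the vectors in $S_Z^\perp\setminus S_X$, and $d_X(Q)$ is their least weight. The $Z$-logicals and $d_Z(Q)$ are defined symmetrically, and $d(Q)=\min\{d_X(Q),d_Z(Q)\}$.

To \emph{freeze} a new qubit is to add it together with a $Z$-check on that qubit alone. This does not change the distance. The distance of a disjoint union of codes is the least of their distances.

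\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{From classical codes to nested codes}

\begin{Definition}
A CSS code on the qubit set $[\ell]^{D-1}$ is \emph{$(\ell,M)$-nested} if each check comes with a color in $[M]$ and a cube in $[\ell]^{D-1}$ containing it, such that
\begin{itemize}
\item any two of the cubes are disjoint, or one contains the other;
\item distinct checks of the same type and color have disjoint cubes.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:nested}
Fix $D\ge2$ and $k\ge2$. From a nonzero code $C\le\FF_2^n$ one can compute in polynomial time an integer $m$ with $n\le m=O(n\log n)$, and at most $n$ codes $Q^{(i)}$, with the following properties. Each $Q^{(i)}$ is $(\ell,M)$-nested with $\ell^{D-1}=m^k$ and $M=km$, and
\[\min_i d(Q^{(i)})=\min_i d_X(Q^{(i)})=d(C)^k.\]
\end{Lemma}

\begin{proof}
We hide $C$ in a host code with large distance and large dual distance, as in \cite{Ost}, and split into one instance per coordinate, as in \cite{GMSS}. By Fact \ref{fact:RS} there is a code $W$ of length $n'=O(n\log n)$ with $d(W),d(W^\perp)>2n$. Let $\lambda$ be the least integer with $m:=\lambda^{D-1}\ge n'$. Pad $C$ and $W$ with zeros to length $m$. Comparing weights shows that $C\cap W=0$.

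For each coordinate $i$ on which $C$ is not identically zero, let $B_i$ be the CSS code with
\[S_X=\{c\in C:c_i=0\}+W,\qquad S_Z=(C+W)^\perp,\]
taking bases of these spaces as the checks. It has one logical qubit. Its $X$-logicals are the vectors $c+w$ with $c\in C$, $c_i=1$ and $w\in W$. Those with $w\neq0$ have weight greater than $n$, so
\[d_X(B_i)=\min\{|c|:c\in C,\ c_i=1\}\le n.\]
A $Z$-logical is orthogonal to $W$ but not to $C$. Its first $n'$ coordinates therefore form a nonzero word of the dual of the unpadded $W$, and $d_Z(B_i)>2n$. Hence $d(B_i)=d_X(B_i)$, and the minimum over $i$ is $d(C)$.

Arrange the qubits of $B_i$ as $[\lambda]^{D-1}$. Let $Q^{(i)}$ be the $k$-fold concatenation of $B_i$ with itself, laid out so that the blocks of level $j$ are the aligned cubes of side $\lambda^j$ in $[\lambda^k]^{D-1}$. By Fact \ref{fact:concat}, both distances are raised to the power $k$. A check of level $j$ is supported in one block of that level, and is the encoded form of one of the at most $m$ checks of $B_i$ of its type. Give it that block as its cube, and color it by $j$ together with the index of that check. This uses at most $km$ colors, and $\ell=\lambda^k$.
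\end{proof}

\subsection{Replacing a check by a graph}

For a map $\phi$ and a set $w$, we write $\phi(w)$ for the sum modulo 2 of the images of the elements of $w$.

\begin{Lemma}\label{lem:cone}
Let $\mathcal X$ be a set of $X$-checks of a CSS code $Q$, with each qubit in at most $q$ of them, and let $\rho\ge1$. Suppose that for each $x\in\mathcal X$ we are given:
\begin{itemize}
\item a connected graph $F_x$ of diameter at most $\Delta$, with a list of cycles spanning its cycle space;
\item a map $\phi_x:x\to V(F_x)$ such that
\begin{equation}\label{eq:expand}
\min\{|\phi_x^{-1}(U)|,\ |x\setminus\phi_x^{-1}(U)|\}\le\rho\,|\delta U|\qquad\text{for all }U\subseteq V(F_x);
\end{equation}
\item for every $Z$-check $z$, an edge set $\gamma_{x,z}$ of $F_x$ with $\partial\gamma_{x,z}=\phi_x(x\cap z)$.
\end{itemize}
Form $Q'$ as follows. Add a separate qubit for each edge of each $F_x$. Replace each $x\in\mathcal X$ by the $X$-checks $A_{x,v}=\phi_x^{-1}(v)\cup\delta\{v\}$ for $v\in V(F_x)$. Replace each $Z$-check $z$ by $z'=z\cup\bigcup_x\gamma_{x,z}$. Add the listed cycles as $Z$-checks. Then $Q'$ is a CSS code, and
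\[d_X(Q)/\rho\le d_X(Q')\le d_X(Q),\qquad d_Z(Q)\le d_Z(Q')\le(1+q\Delta)\,d_Z(Q).\]
The same holds with $X$ and $Z$ exchanged.
\end{Lemma}

\begin{proof}
The condition on $\partial\gamma_{x,z}$ says that each $A_{x,v}$ overlaps $z'$ evenly. A cycle overlaps $\delta\{v\}$ evenly, and the other overlaps are unchanged. So $Q'$ is a CSS code.

We have $\sum_{v\in U}A_{x,v}=\phi_x^{-1}(U)\cup\delta U$. As $F_x$ is connected, this sum contains no edge only when it equals $\emptyset$ or $x$. So the edge-free vectors of $S_X(Q')$ form exactly $S_X(Q)$, and the edge-free $X$-logicals of $Q'$ are exactly the $X$-logicals of $Q$. This gives $d_X(Q')\le d_X(Q)$.

Now take any $X$-logical of $Q'$. Its part on $F_x$ is orthogonal to all cycles, so it is a cut $\delta U_x$. By \eqref{eq:expand}, after complementing $U_x$ if needed, $|\phi_x^{-1}(U_x)|\le\rho|\delta U_x|$. Adding $\sum_x\sum_{v\in U_x}A_{x,v}$ gives an edge-free $X$-logical and multiplies the weight by at most $\rho$.

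For the $Z$-logicals, write a vector as $(w,(g_x)_x)$, with $w$ on the old qubits and $g_x$ on $F_x$. It is orthogonal to all the $A_{x,v}$ exactly when $\partial g_x=\phi_x(w\cap x)$ for each $x$. Such a $g_x$ exists if and only if $|w\cap x|$ is even. In that case, pairing up the images and summing shortest paths gives one with $|g_x|\le\Delta|w\cap x|$. So projection to $w$ maps $S_X(Q')^\perp$ onto $S_X(Q)^\perp$. Its kernel consists of cycles, which lie in $S_Z(Q')$, and it maps $S_Z(Q')$ onto $S_Z(Q)$. Hence a vector of $S_X(Q')^\perp$ is a $Z$-logical exactly when its projection is. Both bounds on $d_Z(Q')$ follow.
\end{proof}

\subsection{Foams}

Let $D\ge2$ and $M\ge2$. Divide $[M\ell]^D$ into the \emph{cells} $Mc+[M]^D$ for $c\in[\ell]^D$. Identify $[\ell]^{D-1}$ with $[\ell]^{D-1}\times\{0\}$, and call the corresponding cells \emph{floor cells}.

\begin{Definition}
Let $R\subseteq[\ell]^{D-1}$ be a cube of side $s$ and let $a\in[M]$. Take the points in the cells $c\in R\times[s]$ that have at least one coordinate congruent to $a$ modulo $M$. The \emph{foam} $F(R,a)$ is the subgraph of the grid induced on these points.
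\end{Definition}

Note that $F(R,a)\subseteq F(R',a)$ whenever $R\subseteq R'$.

\begin{Lemma}\label{lem:foam}
\begin{enumerate}
\item[(i)] $F(R,a)$ is connected and has diameter at most $2DM\ell$.
\item[(ii)] Let $\phi$ map a set $x$ to vertices of $F(R,a)$ in floor cells, sending at most $P$ elements to each cell. Then \eqref{eq:expand} holds with $\rho=3P$.
\item[(iii)] If $D\ge3$, the unit squares in $F(R,a)$ span its cycle space.
\item[(iv)] If $D\ge3$ and $a,b\in[M]$, then any two of the points $Mc+(a,b,0,\dots,0)$, $c\in R$, are joined by a path in $F(R,a)\cap F(R,b)$ that stays in floor cells.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Call $Mc+(a,\dots,a)$ the \emph{center} of cell $c$. A vertex with $y_j\equiv a$ reaches its center within its cell in at most $DM$ steps, by changing only the other coordinates. Centers of adjacent cells are joined by a straight segment of length $M$ in the foam. So the diameter is at most $2DM+DM(s-1)\le2DM\ell$.

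(ii) Given $U$, let $\bar U\subseteq R\times[s]$ be the set of cells whose center is in $U$, and let $u$ be the number of floor cells in $\bar U$. After complementing $U$ if needed, $u\le s^{D-1}/2$.

Consider the triples $(p,p',h)$ with $p\in\bar U$ and $p'\notin\bar U$ on the floor of $R\times[s]$, and $h\in[s]$. There are at least $us^D/2$ of them. To each we attach a path in the grid $R\times[s]$: go up from $p$ to height $h$, change the coordinates $1,\dots,D-1$ in order to those of $p'$, and go down.

A vertical edge determines one of $p,p'$, so it lies on at most $s^D$ paths. A horizontal edge in direction $i$ determines $h$, the first $i-1$ coordinates of $p'$, and the last $D-1-i$ coordinates of $p$. This leaves $D$ coordinates free, so it too lies on at most $s^D$ paths. Every path crosses $\delta\bar U$, and thus $|\delta\bar U|\ge u/2$.

The segments joining adjacent centers are edge-disjoint, so $|\delta U|\ge|\delta\bar U|\ge u/2$. The foam is connected within each cell, so at most $|\delta U|$ cells contain both a vertex in $U$ and a vertex outside $U$. An element of $\phi^{-1}(U)$ is sent to one of these cells or to a floor cell in $\bar U$. Hence $|\phi^{-1}(U)|\le P(|\delta U|+u)\le3P|\delta U|$.

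(iii) A \emph{wall} is a slice $\{y_j=t\}$, with $t\equiv a$, of the box formed by the cells $R\times[s]$. View it as a solid $(D-1)$-dimensional cubical complex. Since $M\ge2$, every edge of the foam lies in a wall, so the foam is the 1-skeleton of the union of the walls. Distinct walls have a common point exactly when their directions $j$ are all different, and then they meet in a box. By the nerve theorem \cite[Theorem 10.6]{Bj}, the union is homotopy equivalent to a join of $D$ nonempty finite sets. For $D\ge3$ such a join is simply connected. So every cycle is a sum of unit squares.

(iv) It suffices to join the points of two adjacent floor cells. Moving in a direction $j\ge3$ keeps $y_1\equiv a$ and $y_2\equiv b$, so it stays in both foams. This handles cells adjacent in such a direction. For direction 1, first move within the cell until $y_3\equiv a$. Then take $M$ steps in direction 1, during which $y_3\equiv a$ and $y_2\equiv b$, and move $y_3$ back. For direction 2, do the same with $y_3\equiv b$, so that $y_1\equiv a$ and $y_3\equiv b$ along the way.
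\end{proof}

\subsection{Making a nested code local}\label{ss:embed}

\begin{Proposition}\label{prop:embed}
Fix $D\ge3$ and let $M\ge2$. From an $(\ell,M)$-nested code $Q$ one can compute, in time polynomial in $M\ell$, a $6$-local CSS code $Q^*$ on $[3M\ell]^D$ such that
\[\frac{d(Q)}{4D^2M^D}\ \le\ d(Q^*)\ \le\ 3D^2M^2\ell\; d_X(Q).\]
\end{Proposition}

\begin{proof}
For a check $x$ of $Q$ of either type, with cube $R$ and color $a$, put $F_x=F(R,a)$. The coordinates of a point have at most $D$ residues, and foams of the same type and color are disjoint. So \emph{each point lies in at most $D$ foams of each type}.

Each qubit that we create will have a \emph{position} in $[M\ell]^D$. The position of a qubit on an edge is the endpoint with the smaller coordinate sum.

\medskip\noindent\emph{Step 0: surface code patches.}
Encode each qubit $c$ of $Q$ in the surface code of Fact \ref{fact:surface}, placed on $Mc+([M]^2\times\{0\}^{D-2})$. Call the checks of these patches \emph{short}. An $X$-check $x$ of color $a$ becomes the \emph{long} check $\hat x$, the union of the lines $y_1\equiv a$ in the patches $c\in x$. A $Z$-check $z$ of color $b$ becomes the long check $\hat z$, the union of the lines $y_2\equiv b$ in the patches $c\in z$. Then $\hat x\subseteq V(F_x)$ and $\hat z\subseteq V(F_z)$, and both lie in floor cells. By Fact \ref{fact:concat}, the resulting code $Q_0$ satisfies
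\begin{equation}\label{eq:Q0}
d_X(Q)\le d_X(Q_0)\le M\,d_X(Q),\qquad d_Z(Q)\le d_Z(Q_0).
\end{equation}

\medskip\noindent\emph{Step 1: the long $X$-checks.}
Apply Lemma \ref{lem:cone} to the checks $\hat x$, using the graphs $F_x$, their unit squares, and the inclusion maps. Lemma \ref{lem:foam}(ii) gives $\rho=3M$. We choose the edge sets $\gamma$ as follows, taking the empty set whenever two checks are disjoint.
\begin{itemize}
\item A short $Z$-check that meets $\hat x$ does so in two adjacent qubits. Take the edge between them.
\item Suppose that $\hat z$ meets $\hat x$. Then the cubes of $x$ and $z$ are nested. Let $R$ be the smaller cube, and let $a,b$ be the colors of $x,z$. The overlap consists of the points $Mc+(a,b,0,\dots,0)$ for $c\in x\cap z\subseteq R$, and has even size. Pair up these points and add the paths from Lemma \ref{lem:foam}(iv) modulo 2. This gives an edge set $\gamma_{x,z}$ that lies in floor cells \emph{and in both $F_x$ and $F_z$}.
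\end{itemize}
The resulting code $Q_1$ satisfies
\begin{equation}\label{eq:Q1}
d_X(Q_0)/(3M)\le d_X(Q_1)\le d_X(Q_0),\qquad d_Z(Q_0)\le d_Z(Q_1).
\end{equation}
Each position holds at most $1+D^2$ qubits of $Q_1$.

\medskip\noindent\emph{Step 2: the long $Z$-checks.}
These have become $z'=\hat z\cup\bigcup_x\gamma_{x,z}$. By the choice in Step 1, the position of every qubit of $z'$ is a vertex of $F_z$ in a floor cell. Apply Lemma \ref{lem:cone} to the checks $z'$, with $X$ and $Z$ exchanged, using the graphs $F_z$, their unit squares, and the maps that send a qubit to its position. We may take $q=D$, $\Delta=2DM\ell$ and $\rho=3(1+D^2)M^D\le4D^2M^D$. We need an edge set in $F_z$ for each $X$-check of $Q_1$, and these checks are of two kinds.
\begin{itemize}
\item A short $X$-check that meets $z'$ does so in two adjacent qubits of $\hat z$. Take the edge between them.
\item A qubit of $A_{x,v}\cap z'$ is either the patch qubit at $v$ or an edge of $\gamma_{x,z}$ at $v$. So its position is $v$, or is joined to $v$ by an edge of $F_z$. Take the sum of these joining edges. It has the required boundary because $|A_{x,v}\cap z'|$ is even.
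\end{itemize}
The resulting code $Q_2$ satisfies
\begin{equation}\label{eq:Q2}
d_X(Q_1)\le d_X(Q_2)\le(1+2D^2M\ell)\,d_X(Q_1),\qquad d_Z(Q_2)\ge d_Z(Q_1)/(4D^2M^D).
\end{equation}
Together, \eqref{eq:Q0}, \eqref{eq:Q1} and \eqref{eq:Q2} give the claimed bounds for $Q_2$.

\medskip\noindent\emph{Locality.}
Every check of $Q_2$ is one of the following:
\begin{itemize}
\item a short check, together with edges inside its own $2\times2$ square;
\item a unit square of a foam;
\item a vertex check at some $v$, whose qubits are positioned at $v$ or lie on edges incident to $v$.
\end{itemize}
In each case the positions fit in a cube of side 2; in the last case it is $v+\{-1,0\}^D$. Each position holds at most $1+2D^2\le3^D$ qubits. Expand each position to a cube of side 3, give its qubits distinct points there, and freeze the unused points. This is the $6$-local code $Q^*$.
\end{proof}

\subsection{The reduction}\label{ss:reduction}

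\begin{Theorem}\label{thm:main}
Let $D\ge3$ and $0<\alpha<\beta<(D-1)\min\{\alpha,1\}$. Then $\Gap_{D,6}(\alpha,\beta)$ is $\NP$-hard under Karp reductions, even for CSS codes. In particular, for every $\epsilon>0$ it is $\NP$-hard to approximate the distance of a $6$-local CSS code
\begin{itemize}
\item within a factor $N^{1-2/D-\epsilon}$;
\item within an additive error $N^{1-1/D-\epsilon}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Fix a small $\epsilon>0$. We first treat the gap between $L^{1+\epsilon}$ and $L^{D-1-\epsilon}$. Let $k=\lceil3D^2/\epsilon\rceil$, and let $C$ be an instance of \eqref{eq:classical} with $\eta=1/k$. So $d(C)^k\le n$ in the YES case, and $d(C)^k>n^{k-1}$ in the NO case.

Apply Lemma \ref{lem:nested}, and then apply Proposition \ref{prop:embed} to each $Q^{(i)}$. Place the resulting codes side by side in $[L]^D$, where $L=3nM\ell$, and freeze the remaining points. As $k$ is fixed, this takes polynomial time. We have
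\[M=n^{1+o(1)},\qquad L=\ell\,n^{2+o(1)},\qquad L^{D-1}=n^{k+2D-2+o(1)}.\]
Also $L^{D-1}\ge n^k$, so $n^{3D}\le L^\epsilon$. For large $n$, the distance $d$ of the output satisfies
\begin{align*}
\text{YES:}&\qquad d\le3D^2M^2\ell\,n=L\,n^{1+o(1)}\le L^{1+\epsilon},\\
\text{NO:}&\qquad d>\frac{n^{k-1}}{4D^2M^D}=L^{D-1}\,n^{-(3D-1)-o(1)}\ge L^{D-1-\epsilon}.
\end{align*}
The ratio of the two thresholds is $L^{D-2-2\epsilon}$, and their difference exceeds $L^{D-1-2\epsilon}$ for large $L$. Since $N=L^D$ and $\epsilon$ is arbitrary, both approximation statements follow.

For general $\alpha$ and $\beta$, choose a rational $\theta$ with $\beta/(D-1)<\theta<\min\{\alpha,1\}$. Choose $\epsilon$ so small that $\theta(1+\epsilon)<\alpha$ and $\theta(D-1-\epsilon)>\beta$. Enlarge the lattice to side $L'=\lceil L^{1/\theta}\rceil$ by adding frozen qubits. For large $L$, YES instances have $d\le(L')^\alpha$ and NO instances have $d>(L')^\beta$.
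\end{proof}

\section{Algorithms for distances of local codes}\label{sec:alg}

\begin{Theorem}\label{thm:alg}
Fix $D\ge2$ and $r$, and let the input be an $r$-local stabilizer code of distance $d$.
\begin{enumerate}
\item[(a)] A logical operator of weight $O(\min\{d,L\}^{D-1})$ can be found in polynomial time. This approximates $d$ within a factor $O(N^{1-2/D})$, and puts $\Gap_{D,r}(\alpha,\beta)$ in $\mathsf P$ whenever $\beta>(D-1)\min\{\alpha,1\}$.
\item[(b)] If $D=2$, a logical operator of weight exactly $d$ can be found in polynomial time.
\end{enumerate}
\end{Theorem}

Throughout this section, $E$ is a logical operator of weight $d$ and $T$ is its support. Let $G$ be the graph on $T$ in which two qubits are adjacent when some generator acts on both. For a cube $B$, let $B^+$ be $B$ enlarged by $r$ on every side.

\subsection{Proof of Theorem \ref{thm:alg}(a)}

The proof is an algorithmic use of the holographic argument of \cite{BPT,Bra}. Let $s$ be the least side of a cube in $[L]^D$ that supports a logical operator. Each cube can be tested by Gaussian elimination. So in polynomial time we find $s$, such a cube $B$, and a logical operator supported in $B$.

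The graph $G$ is connected. Indeed, the restriction of $E$ to any component commutes with all generators, and one of these restrictions must be a logical operator. So $T$ fits in a cube of side $rd$, and $s\le\min\{rd,L\}$.

Let $B^-\subset B$ be a cube of side $s-1$. It supports no logical operator. By Fact \ref{fact:clean} and Gaussian elimination, we can turn our operator into a logical operator supported in $B^+\setminus B^-$. Its weight $w$ satisfies
\begin{equation}\label{eq:shell}
d\le w\le(s+2r)^D-(s-1)^D=O(s^{D-1}).
\end{equation}
Since $d\ge s/r$, we get $w/d=O(s^{D-2})=O(N^{1-2/D})$. If $\beta>(D-1)\min\{\alpha,1\}$ and $L$ is large, then $w\le L^\beta$ on every YES instance, while $w>L^\beta$ on every NO instance.\qed

\subsection{Proof of Theorem \ref{thm:alg}(b)}

Discard redundant generators, so that each qubit meets $O(1)$ of them. We first show that every square $B\subseteq[L]^2$ of side $\sigma$ satisfies
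\begin{equation}\label{eq:growth}
|T\cap B|=O(\sigma).
\end{equation}
If $B$ supports a logical operator, then $\sigma\ge s$, and \eqref{eq:shell} gives $|T|=d=O(\sigma)$. Otherwise, Fact \ref{fact:clean} gives a logical operator that is trivial on $B$ and agrees with $E$ outside $B^+$. Its weight is at least $d$ and at most $d-|T\cap B|+|B^+\setminus B|$. So $|T\cap B|\le|B^+\setminus B|=O(\sigma)$.

A subgraph of $G$ of radius at most $j\ge1$ lies in a square of side at most $2rj$, so by \eqref{eq:growth} it has $O(j)$ vertices. By Fact \ref{fact:tw}, $G$ has treewidth $O(1)$. It also has degree $O(1)$.

Take a rooted binary tree decomposition of width $O(1)$ in which each vertex of $G$ is assigned its own leaf, whose bag contains it. For a node of the tree, let $U\subseteq T$ be the set of vertices assigned to the leaves below it. Every edge of $G$ leaving $U$ has an endpoint in the bag of that node, so there are $O(1)$ such edges. A generator that anticommutes with the restriction $E|_U$ meets both $U$ and $T\setminus U$, because it commutes with $E$. Hence each $E|_U$ violates at most $\kappa$ generators, for a constant $\kappa=\kappa(r)$. After we delete empty branches and suppress nodes with one child, the tree has height at most $N$.

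The algorithm does not need to know this tree. It computes a basis of the Pauli operators that commute with all generators, and runs the following procedure for each basis element $P$. At least one of these anticommutes with $E$.

The \emph{label} of a Pauli operator consists of its syndrome and one bit recording whether it anticommutes with $P$. Labels add when operators are multiplied. Call a label \emph{small} if its syndrome has weight at most $\kappa$; there are $N^{O(1)}$ small labels. We keep a table with at most one operator for each small label, starting with the single-qubit operators. In each of $N$ rounds we multiply all pairs of stored operators. A product with a small label is stored if that entry is empty or holds a heavier operator.

By induction on $h$, after $h$ rounds the entry at the label of $E|_U$ has weight at most $|U|$ for every node of height at most $h$. So if $P$ anticommutes with $E$, the final entry at the label $(0,1)$ has weight at most $d$. Any operator with this label is a logical operator. We output the lightest one found over all $P$.\qed

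\section{Hardness for distances of subsystem codes}\label{sec:sub}

The algorithms above use the connectedness of a lightest logical operator. A dressed logical operator need not be connected. We exploit this to remove the factor $\ell$ from Proposition \ref{prop:embed}.

\begin{Lemma}\label{lem:sub}
Fix $D\ge2$ and let $M\ge2$. From an $(\ell,M)$-nested code $Q$ one can compute, in time polynomial in $M\ell$, a $6$-local subsystem code on $[3M\ell]^D$ whose distance lies between $d(Q)/(3M)$ and $M\,d_X(Q)$.
\end{Lemma}

\begin{proof}
Form $Q_0$ and the foams as in Section \ref{ss:embed}; this part of the construction works for $D\ge2$. Add a qubit for each edge of each foam. The $X$-type gauge generators are
\begin{itemize}
\item the short $X$-checks;
\item the sets $(\hat x\cap\{v\})\cup\delta\{v\}$, for each $X$-check $x$ of $Q$ and each vertex $v$ of $F_x$;
\item the single edges of the foams of the $Z$-checks.
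\end{itemize}
The $Z$-type generators are defined symmetrically. Since $1+2D^2\le3^D$ for all $D\ge2$, the code becomes $6$-local as before.

Let $G_X,G_Z$ be the spans of the two types of generators. The dressed $X$-logicals are the vectors of $(G_Z^\perp+G_X)\setminus G_X$. The distance is the least weight of a dressed $X$- or $Z$-logical.

Put $K=S_Z(Q_0)^\perp$, a space of vectors on the patch qubits. A vector in $G_Z^\perp$ has no edges in the $X$-foams. Its part on the patches lies in $K$, because the vertex generators of $F_z$ sum to $\hat z$. Conversely, since the foams are connected, every vector of $K$ extends to a vector of $G_Z^\perp$ by adding edges of $Z$-foams. Those edges belong to $G_X$, so $G_Z^\perp+G_X=K+G_X$.

The edge-free vectors of $G_X$ form $S_X(Q_0)\subseteq K$. So the edge-free dressed $X$-logicals are exactly the $X$-logicals of $Q_0$. By \eqref{eq:Q0}, the distance is at most $M\,d_X(Q)$.

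Now take any dressed $X$-logical. It lies in $K+G_X$, so its part on each $F_x$ is a cut. Delete its edges in the $Z$-foams, and remove the cuts by adding vertex generators as in Lemma \ref{lem:cone}. By Lemma \ref{lem:foam}(ii), this multiplies the weight by at most $3M$, and the result is an $X$-logical of $Q_0$. So the original weight is at least $d_X(Q)/(3M)$. The same argument applies to dressed $Z$-logicals.
\end{proof}

\begin{Theorem}\label{thm:sub}
Let $D\ge2$ and $0<\epsilon<1/2$. For $6$-local subsystem codes on $[L]^D$, it is $\NP$-hard under Karp reductions to distinguish $d\le L^\epsilon$ from $d>L^{D-1-\epsilon}$. In particular, it is $\NP$-hard to approximate $d$ within a factor, or an additive error, of $N^{1-1/D-\epsilon}$.
\end{Theorem}

\begin{proof}
Run the reduction of Section \ref{ss:reduction} with Lemma \ref{lem:sub} in place of Proposition \ref{prop:embed}. In the YES case, $d\le Mn=n^{2+o(1)}\le L^\epsilon$. In the NO case, $d>n^{k-1}/(3M)$, which is at least the earlier lower bound. The last statement follows because $\epsilon$ is arbitrary.
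\end{proof}

The exponent is optimal, since $1\le d=O(L^{D-1})$ also holds for local subsystem codes \cite{BT}.

\section{Discussion and outlook}\label{sec:outlook}

\subsection{Where is the square-root barrier?}

The square-root barrier proposed in \cite{GJS} does not hold for general codes \cite{Ost,Kap}. Theorem \ref{thm:main} shows that the additive barrier fails even for three-dimensional local codes. There are nevertheless local problems for which $\sqrt N$ is the true threshold, assuming $\mathsf P\ne\NP$. One is multiplicative approximation for four-dimensional stabilizer codes. Another is either kind of approximation for two-dimensional subsystem codes.

\subsection{Can $\epsilon$ be removed from the additive gap?}

Our NO instances have distance $L^{D-1-\epsilon}$, and we do not obtain an additive gap of $\Omega(L^{D-1})$. Such a gap would need an embedding that loses only a constant factor, whereas Proposition \ref{prop:embed} loses a power of $M$. Similarly, taking $D$ large gives both kinds of hardness within $N^{1-\epsilon}$ for CSS codes with bounded check weight and bounded qubit degree. This falls short of the linear additive gap for such codes asked about in \cite{Kap}.

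\subsection{Faster algorithms and more structured codes}

The running time in Theorem \ref{thm:alg}(b) is a polynomial whose degree grows with $r$. We do not know whether time $f(r)N^{O(1)}$ is possible. Our hard instances are also far from translation invariant, and it would be interesting to know which thresholds survive under that restriction.

\appendix
\section{Appendix}
\subsection{Useful facts and results}

\begin{Fact}\label{fact:RS}
Given $n$, one can construct in time polynomial in $n$ a binary code $W$ of length $O(n\log n)$ with $d(W)>2n$ and $d(W^\perp)>2n$.
\end{Fact}

\begin{proof}
Choose $e$ with $4n\le2^e<8n$. The Reed--Solomon code of length $2^e$ and dimension $2^{e-1}$ over $\FF_{2^e}$ has distance $2^{e-1}+1$, and so does its dual. Let $W$ be its expansion in a basis over $\FF_2$. Then $W^\perp$ is the expansion of the dual code in the trace-dual basis. Expansion does not decrease weights.
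\end{proof}

\begin{Fact}[Concatenation]\label{fact:concat}
Encode each qubit of a CSS code in a CSS code with one logical qubit. The $X$-distance of the result is the product of the two $X$-distances, and likewise for $Z$. Each outer check may be written with any representatives of the inner logical operators.
\end{Fact}

\begin{Fact}[Rotated surface code \cite{BM}]\label{fact:surface}
For each $M\ge2$ there is a CSS code on $[M]^2$ with one logical qubit, each of whose checks lies in a $2\times2$ square. Every line $y_1=a$ is an $X$-logical, and every line $y_2=b$ is a $Z$-logical.
\end{Fact}

\begin{Fact}[Cleaning lemma \cite{BT}]\label{fact:clean}
Suppose that a set $B$ of qubits supports no logical operator of a stabilizer code. Then every logical operator can be made trivial on $B$ by multiplying it by generators that meet $B$.
\end{Fact}

\begin{Fact}[\cite{CDG}]\label{fact:tw}
Suppose that for each integer $j\ge1$, every subgraph of $G$ of radius at most $j$ has at most $cj$ vertices. Then the treewidth of $G$ is bounded by a function of $c$.
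\end{Fact}

\end{document}
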